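\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Instability of a Vlasov-Fokker-Planck mixture]{A Short Proof of Instability in a Vlasov-Fokker-Planck Binary Mixture}
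\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Zhang proved that the homogeneous equilibrium of a two-species Vlasov-Fokker-Planck system is nonlinearly unstable at low temperature, with an escape time given by the leading eigenvalue. We give a short proof of this theorem. Each Fourier mode of the linearized force obeys a renewal equation whose kernel is a multiple of a probability density. It follows that the leading eigenvalue is real and has an explicit bounded eigenfunction, and the growth estimate reduces to Young's inequality. A single $L^2$ energy inequality then controls the nonlinear term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study two species of particles which repel each other and are in contact with a heat bath at inverse temperature $\beta>0$. Their distribution functions $f_j(t,x,v)$, with $x\in\R$ and $v=(v_1,v_2,v_3)\in\R^3$, satisfy
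\begin{equation}\label{VFP}
\pa_tf_j+v_1\pa_xf_j+F(f_{j+1})\pa_{v_1}f_j=\nabla_v\cdot\Big(\mu\nabla_v\frac{f_j}{\mu}\Big),\qquad j=1,2.
\end{equation}
The species index is read modulo $2$, and the Maxwellian and the force are
\[
\mu(v)=\Big(\frac{\beta}{2\pi}\Big)^{3/2}e^{-\beta|v|^2/2},\qquad
F(f)=-\pa_x\int_{\R}\int_{\R^3}U(|x-y|)f(t,y,v)\dd v\dd y .
\]
The potential $U\geq0$ is smooth on $[0,\infty)$, vanishes on $[1,\infty)$, and has $\int_0^\infty U=1$. Its transform $\hat U(k)=\int_\R U(|x|)e^{-ikx}\dd x$ is real and continuous, and tends to $0$ at infinity.

The free energy of \eqref{VFP} has a phase transition: at low temperature its minimizers are segregated states \cite{CCELM}. Esposito, Guo and Marra \cite{EGM2} proved that the homogeneous state $(\mu,\mu)$ is stable at high temperature, and that fronts are stable at low temperature. In \cite{EGM1} they proved the low temperature instability of $(\mu,\mu)$ for Boltzmann collisions and left the Fokker-Planck case open. That case was settled by Z.~Zhang \cite{Z}, whose theorem we reprove here.

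We consider solutions of period $P_0$ in $x$, where $P_0$ is such that
\begin{equation}\label{cond}
\beta|\hat U(k)|>1\quad\text{for some }k\in\CK:=\frac{2\pi}{P_0}\mathbb{Z}\setminus\{0\}.
\end{equation}
If $\beta>1$, then $\beta\hat U(0)>1$, so \eqref{cond} holds for every large $P_0$. This is true both for the normalization above, which gives $\hat U(0)=2$, and for the value $\hat U(0)=1$ used in the computations of \cite{Z}.

\begin{theorem}\label{main}
Assume $\beta>1$ and fix a period $P_0$ satisfying \eqref{cond}. The linearization of \eqref{VFP} at $(\mu,\mu)$ has a real eigenvalue $\lambda_1>0$, and no eigenvalue has a larger real part.

Let $N\geq1$ be an integer and $w=(1+|v|^2)^{\theta/2}$ with $\theta\geq0$. There are constants $\delta_0,C_1>0$ such that, for every small $\vep>0$, \eqref{VFP} has a $P_0$-periodic solution $f_j^\vep=\mu+\sqrt\mu\,g_j^\vep$ whose initial data satisfy
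\[
f_j^\vep(0)\geq0,\qquad \|w\bg^\vep(0)\|_{H^N_{x,v}}\leq C_1\vep,
\]
\begin{equation}\label{sym}
g_1^\vep(0,x,v_1,v_2,v_3)=g_2^\vep(0,-x,-v_1,v_2,v_3),
\end{equation}
and for which
\[
\|\bg^\vep(T^\vep)\|_{L^2}\geq\frac{\delta_0}{2},\qquad T^\vep=\frac1{\lambda_1}\ln\frac{\delta_0}{\vep}.
\]
\end{theorem}

\begin{remark}
In \cite{Z}, $\lambda_1$ is the eigenvalue of largest real part among perturbations with the symmetry \eqref{sym}. Our eigenfunction has this symmetry, so the two escape times agree, and Theorem \ref{main} contains \cite[Theorem 1.1]{Z}. In addition, $\lambda_1$ is shown to be real and is given by the scalar equation \eqref{disp}.
\end{remark}

The proof in \cite{Z} follows the scheme of \cite{EGM1}. It constructs a growing mode at small frequency by an expansion and an iteration, and obtains a dominant, possibly complex, eigenvalue from Vidav's theorem \cite{V}. It then proves weighted Sobolev bounds of all orders for the eigenfunction, truncates it to get nonnegative data, and closes the argument with weighted $H^1$ estimates for the nonlinear flow.

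We replace these steps by three observations. First, the response of the density to a force of frequency $k$ is a convolution in time with a multiple of a probability density $p_k$. Because $p_k\geq0$, one real equation determines $\lambda_1$, and Young's inequality bounds the linear flow at every rate $\Lambda>\lambda_1$. Second, the growing mode is $\mu$ times an explicit bounded function, so it can serve as initial perturbation without truncation. Third, the nonlinearity is a velocity derivative and is absorbed by the dissipation, so no equation has to be differentiated. The only external result needed, beyond elementary analysis, is Lions' existence theorem for linear parabolic problems.

Several ingredients have earlier sources. The dispersion relation of the one-species equation goes back to Lenard and Bernstein \cite{LB}. Chavanis \cite{Ch} and Barr\'e and M\'etivier \cite{BM} treat it in unstable situations, and \cite{BM} also computes the eigenvectors. The Volterra equation for the density, with the kernel used below, appears in the work of Tristani \cite{T} and Bedrossian \cite{B} on Landau damping. That a positive kernel has a real dominant root is classical in renewal theory \cite{F}, and Cormier \cite{Co} uses a Volterra kernel of norm less than one as a stability criterion for McKean-Vlasov equations. For a Vlasov-Fokker-Planck theory without velocity derivatives on the data, see \cite{GH}. The final continuity argument is that of Guo and Strauss \cite{GS}. A general passage from spectral to nonlinear instability for McKean-Vlasov equations was obtained by S.-Q.~Zhang \cite{SQZ}, but it assumes nondegenerate noise and so does not cover \eqref{VFP}. Our contribution is to combine these ideas into a direct proof.

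\medskip
\noindent{\bf Notations.} Bold letters denote pairs, such as $\bh=(h_1,h_2)$. We write $\mathbb{T}=\R/P_0\mathbb{Z}$ and $\CH=L^2(\mathbb{T}\times\R^3;\mu\dd x\dd v)$, and $\|\cdot\|$ is the norm of $\CH$ or of $\CH^2$. Functions may be complex valued. The Fourier coefficients of a periodic function are $\hat u(k)=P_0^{-1}\int_{\mathbb{T}}ue^{-ikx}\dd x$. Constants $C$ may depend on $\beta$, $U$ and $P_0$, but never on time or on $\vep$.

\section{The leading growing mode}

Write $f_j=\mu(1+h_j)$, so that $\bg=\sqrt\mu\,\bh$ and $\|\bg\|_{L^2}=\|\bh\|$. Set
\[
A=\Delta_v-\beta v\cdot\nabla_v-v_1\pa_x,\qquad \pa^*=\beta v_1-\pa_{v_1},\qquad E_j[\bh]=F(\mu h_{j+1}).
\]
The operator $\pa^*$ is the formal adjoint of $\pa_{v_1}$ in $\CH$. System \eqref{VFP} becomes
\begin{equation}\label{NL}
\pa_th_j=Ah_j+\pa^*\big(E_j[\bh]+E_j[\bh]\,h_j\big),
\end{equation}
and its linearization is obtained by dropping the term $E_j[\bh]h_j$. Since $U(|\cdot|)$ is Lipschitz and compactly supported,
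\begin{equation}\label{E}
\|\bE[\bh]\|_{L^\infty}\leq C\|\bh\|,\qquad
\widehat{E_j[\bh]}(k)=-ik\hat U(k)\int_{\R^3}\hat h_{j+1}(k,v)\mu\dd v .
\end{equation}
By a solution on $[0,T]$ we mean a distributional solution which lies in $C([0,T];\CH)$ and whose velocity gradient lies in $L^2(0,T;\CH)$. We begin with the standard energy inequality.

\begin{lemma}\label{energy}
For $u_0\in\CH$ and $S\in L^2(0,T;\CH)$, the problem
\begin{equation}\label{free}
\pa_tu=Au+\pa^*S,\qquad u(0)=u_0,
\end{equation}
has a unique solution, and
\begin{equation}\label{en}
\|u(t)\|^2\leq\|u_0\|^2+\int_0^t\|S(s)\|^2\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=\{u\in L^2(\mu):\nabla_vu\in L^2(\mu)\}$. For the coefficient $\hat u=\hat u(t,k,\cdot)$, equation \eqref{free} means that
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int\hat u\psi\mu\dd v+\int(\nabla_v\hat u\cdot\nabla_v\psi+ikv_1\hat u\psi)\mu\dd v=\int\hat S\,\pa_{v_1}\psi\,\mu\dd v,\qquad\psi\in V.
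\end{equation}
An integration by parts gives $\|v_1\psi\|_{L^2(\mu)}\leq C\|\psi\|_V$, so the second integral is a bounded form on $V$. When $\psi$ is the conjugate of $\hat u$, its real part is $\|\nabla_v\hat u\|_{L^2(\mu)}^2$.

Lions' theorem \cite[Theorem 10.9]{Br} states that, for a bounded form on $V$ which is coercive up to a multiple of the squared $L^2(\mu)$ norm, a source in $L^2(0,T;V')$ and data in $L^2(\mu)$, there is a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];L^2(\mu))$. Thus \eqref{weak} is uniquely solvable. Testing with the conjugate of $\hat u$ and using Cauchy-Schwarz, we get
\[
\frac{\rm d}{{\rm d}t}\|\hat u\|_{L^2(\mu)}^2+\|\nabla_v\hat u\|_{L^2(\mu)}^2\leq\|\hat S\|_{L^2(\mu)}^2 .
\]
Integrate in time and sum over $k$.
\end{proof}

On the $k$-th Fourier mode, $A$ acts as $A_k=\Delta_v-\beta v\cdot\nabla_v-ikv_1$. Define
\[
a(t)=\frac{1-e^{-\beta t}}{\beta},\qquad
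\psi_k(t,v)=\exp\Big(-ika(t)v_1-k^2\int_0^ta(s)^2\dd s\Big).
\]
Since $a'=1-\beta a$, we have $\pa_t\psi_k=A_k\psi_k$ and $\psi_k(0)=1$. The same identity shows that $a^2/(2\beta)+\int_0^ta^2$ has derivative $a/\beta$. A Gaussian integration therefore gives
\[
G_k(t):=\int_{\R^3}\psi_k(t,v)\mu\dd v=\exp\Big(-\frac{k^2}{\beta}\int_0^ta(s)\dd s\Big).
\]
For $k\neq0$ the function $G_k$ decreases from $1$ to $0$. Hence
\[
p_k:=-G_k'=\frac{k^2}{\beta}\,a\,G_k
\]
is a \emph{probability density} on $(0,\infty)$. It describes how the density responds to a force.

\begin{lemma}\label{response}
If $u$ solves \eqref{free} with $u_0=0$ and $S=S(t,x)$ independent of $v$, then
\[
\int_{\R^3}\hat u(t,k,v)\mu\dd v=-\frac{i\beta}{k}\int_0^tp_k(t-s)\hat S(s,k)\dd s,\qquad k\in\CK .
\]
\end{lemma}

\begin{proof}
Use $s\mapsto\psi_k(t-s)$, which belongs to $C^1([0,t];V)$, as a test function in \eqref{weak}. Since $\pa_t\psi_k=A_k\psi_k$, only the source term remains:
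\[
\frac{\rm d}{{\rm d}s}\int\hat u(s)\psi_k(t-s)\mu\dd v=\hat S(s,k)\int\pa_{v_1}\psi_k(t-s)\mu\dd v=-ik\,(aG_k)(t-s)\,\hat S(s,k).
\]
Integrate over $s\in[0,t]$.
\end{proof}

We can now define $\lambda_1$. If $\beta|\hat U(k)|>1$, the function
\[
D_k(z)=\beta|\hat U(k)|\int_0^\infty e^{-zt}p_k(t)\dd t,\qquad z\geq0,
\]
decreases strictly and continuously from $\beta|\hat U(k)|$ to $0$. So the equation
\begin{equation}\label{disp}
D_k(\lambda)=1
\end{equation}
has exactly one positive root. The set of such $k\in\CK$ is finite, and it is nonempty by \eqref{cond}. Let $\lambda_1$ be the largest of the corresponding roots. For $\Lambda>\lambda_1$ we then have $D_k(\Lambda)<1$ for every $k\in\CK$. Since also $D_k(\Lambda)\leq\beta|\hat U(k)|\to0$ as $|k|\to\infty$, it follows that
\begin{equation}\label{kappa}
\kappa_\Lambda:=\sup_{k\in\CK}D_k(\Lambda)<1\qquad\text{for all }\Lambda>\lambda_1 .
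\end{equation}

\begin{proposition}\label{mode}
There is a real pair $\bphi$ with $\|\bphi\|=1$, bounded together with all its derivatives and having the symmetry \eqref{sym}, such that
\[
\lambda_1\varphi_j=A\varphi_j+\pa^*E_j[\bphi],\qquad j=1,2.
\]
\end{proposition}

\begin{proof}
Take $k\in\CK$ with $D_k(\lambda_1)=1$, and put
\[
q(v_1)=-\int_0^\infty e^{-\lambda_1t}\pa_t\psi_k\dd t=1-\lambda_1\int_0^\infty e^{-\lambda_1t}\psi_k\dd t .
\]
Since $|\psi_k|\leq1$ and $0\leq a\leq1/\beta$, the second formula shows that $q$ and all its derivatives are bounded. It also shows that $q(-v_1)=\overline{q(v_1)}$. Applying $A_k$ to the second formula, and integrating the first against $\mu$, we find
\[
(\lambda_1-A_k)q=ikv_1,\qquad\int_{\R^3}q\mu\dd v=\int_0^\infty e^{-\lambda_1t}p_k\dd t=\frac1{\beta|\hat U(k)|}.
\]
Let $\sigma$ be the sign of $\hat U(k)$. Take $(c_1,c_2)=(i,-i)$ if $\sigma=1$ and $(c_1,c_2)=(1,1)$ if $\sigma=-1$, so that $c_j=-\sigma c_{j+1}$ and $c_2=\bar c_1$. For $\Phi_j=c_je^{ikx}q$, \eqref{E} gives
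\[
\pa^*E_j[\bPhi]=\beta v_1E_j[\bPhi]=-\sigma c_{j+1}\,ikv_1e^{ikx}=(\lambda_1-A)\Phi_j .
\]
This equation has real coefficients, so $\Re\bPhi$ solves it too. Moreover $\Re\bPhi$ is symmetric because $\Phi_2(-x,-v_1)=\overline{\Phi_1(x,v_1)}$, and it is nonzero because its density is nonzero. Take $\bphi=\Re\bPhi/\|\Re\bPhi\|$.
\end{proof}

\section{Nonlinear instability}

The next lemma bounds the linearized flow, allowing a source of the same form as the nonlinear term in \eqref{NL}.

\begin{lemma}\label{growth}
Let $\Lambda>\lambda_1$ and $\bS\in L^2(0,t;\CH^2)$. If $\br$ solves
\begin{equation}\label{lin}
\pa_tr_j=Ar_j+\pa^*\big(E_j[\br]+S_j\big),\qquad j=1,2,
\end{equation}
on $[0,t]$, then, with $C_\Lambda$ independent of $t$,
\[
\|\br(t)\|^2\leq C_\Lambda\Big(e^{2\Lambda t}\|\br(0)\|^2+\int_0^te^{2\Lambda(t-s)}\|\bS(s)\|^2\dd s\Big).
\]
\end{lemma}

\begin{proof}
Write $\|\bu\|_\Lambda^2=\int_0^te^{-2\Lambda s}\|\bu(s)\|^2\dd s$. By Lemma \ref{energy} we can split $\br=\bu+\by$, where
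\[
\pa_tu_j=Au_j+\pa^*S_j,\quad\bu(0)=\br(0),\qquad\quad
\pa_ty_j=Ay_j+\pa^*E_j[\br],\quad\by(0)=0 .
\]
Multiplying \eqref{en} for $\bu(s)$ by $e^{-2\Lambda s}$ and integrating, we get
\[
2\Lambda\|\bu\|_\Lambda^2\leq\|\br(0)\|^2+\|\bS\|_\Lambda^2 .
\]
For $\by$, Lemma \ref{response} and \eqref{E} give
\[
\widehat{E_j[\by]}(s,k)=-\beta\hat U(k)\int_0^sp_k(s-\tau)\,\widehat{E_{j+1}[\br]}(\tau,k)\dd\tau,\qquad k\in\CK,
\]
while the zero mode of $\bE[\by]$ vanishes. Since $p_k\geq0$, the $L^1(0,\infty)$ norm of $\beta\hat U(k)e^{-\Lambda s}p_k(s)$ is exactly $D_k(\Lambda)$. Young's convolution inequality in time and Parseval's identity in $x$ thus yield $\|\bE[\by]\|_\Lambda\leq\kappa_\Lambda\|\bE[\br]\|_\Lambda$. As $\bE[\br]=\bE[\bu]+\bE[\by]$, we conclude from \eqref{kappa} and \eqref{E} that
\[
\|\bE[\br]\|_\Lambda\leq\frac{\|\bE[\bu]\|_\Lambda}{1-\kappa_\Lambda}\leq C_\Lambda\big(\|\br(0)\|+\|\bS\|_\Lambda\big).
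\]
Finally, \eqref{en} applied to $\br$ gives $\|\br(t)\|^2\leq\|\br(0)\|^2+e^{2\Lambda t}\|\bE[\br]+\bS\|_\Lambda^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The leading eigenvalue.} By Proposition \ref{mode}, $\lambda_1$ is an eigenvalue. Let $\bR\in\CH^2\setminus\{0\}$ be any eigenfunction, with eigenvalue $z$. Then $\nabla_v\bR$ is square integrable: test each Fourier mode of the equation against $\chi(v/n)^2$ times its conjugate, where $\chi$ is a cutoff, take real parts, let $n\to\infty$ and sum over $k$. So $e^{zt}\bR$ solves \eqref{lin} with $\bS=0$. Letting $t\to\infty$ in Lemma \ref{growth} gives $\Re z\leq\Lambda$ for every $\Lambda>\lambda_1$. Hence $\Re z\leq\lambda_1$.

\smallskip
\emph{Step 2. The initial data and the solution.} Take $\bh(0)=\vep\bphi$, that is, $\bg^\vep(0)=\vep\sqrt\mu\,\bphi$. By Proposition \ref{mode}, \eqref{sym} holds, $C_1=\|w\sqrt\mu\,\bphi\|_{H^N_{x,v}}$ is finite, and $f_j^\vep(0)=\mu(1+\vep\varphi_j)\geq0$ whenever $\vep\|\bphi\|_{L^\infty}\leq1$.

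By \eqref{E}, the map $\bh\mapsto E_j[\bh](1+h_j)$ is Lipschitz from bounded subsets of $\CH^2$ into $\CH$. By Lemma \ref{energy}, the Picard iteration for \eqref{NL} is therefore a contraction on the ball of radius $\|\bh(0)\|+1$ in $C([0,\tau];\CH^2)$, with $\tau>0$ depending only on an upper bound for $\|\bh(0)\|$. Thus \eqref{NL} has a unique real solution, which continues as long as $\|\bh(t)\|$ stays bounded.

\smallskip
\emph{Step 3. The escape time.} The remainder $\br=\bh-\vep e^{\lambda_1t}\bphi$ solves \eqref{lin} with $\br(0)=0$ and $S_j=E_j[\bh]h_j$, and $\|\bS\|\leq C\|\bh\|^2$ by \eqref{E}. Suppose that
\begin{equation}\label{boot}
\|\bh(s)\|\leq2\vep e^{\lambda_1s}\qquad\text{for }0\leq s\leq t,
\end{equation}
as is the case for small $t$. Lemma \ref{growth} with $\Lambda=\frac32\lambda_1$ gives
\[
\|\br(t)\|^2\leq C\vep^4\int_0^te^{3\lambda_1(t-s)}e^{4\lambda_1s}\dd s\leq C_*^2\big(\vep e^{\lambda_1t}\big)^4,
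\]
with $C_*$ independent of $\vep$ and $t$. Set $\delta_0=1/(2C_*)$ and let $\vep<\delta_0$. For $t\leq T^\vep$ we have $\vep e^{\lambda_1t}\leq\delta_0$, so $\|\br(t)\|\leq\frac12\vep e^{\lambda_1t}$ and
\begin{equation}\label{two}
\tfrac12\,\vep e^{\lambda_1t}\leq\|\bh(t)\|\leq\tfrac32\,\vep e^{\lambda_1t}.
\end{equation}
This strictly improves \eqref{boot}. By continuity and Step 2, the solution exists and satisfies \eqref{two} on all of $[0,T^\vep]$. In particular $\|\bg^\vep(T^\vep)\|_{L^2}=\|\bh(T^\vep)\|\geq\delta_0/2$.
\end{proof}

We close with two complements, neither of which was used above.

\begin{remark}
Condition \eqref{cond} is sharp for the existence of a growing mode. If it fails, then $\kappa_\Lambda<1$ for every $\Lambda>0$. Lemma \ref{growth} then holds for every $\Lambda>0$, and the argument of Step 1 excludes eigenvalues with positive real part.
\end{remark}

\begin{remark}
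The solutions $f_j^\vep$ stay nonnegative and are global. Indeed, testing \eqref{NL} with $n_j=\min(1+h_j,0)$ gives
\[
\frac{\rm d}{{\rm d}t}\|n_j\|^2\leq\|E_j[\bh]\|_{L^\infty}^2\|n_j\|^2 .
\]
To justify this, carry out the test on the partial Fourier sums of $1+h_j$; these converge in $C([0,T];\CH)$, and their velocity gradients converge in $L^2(0,T;\CH)$. Since $n_j(0)=0$, we get $f_j^\vep\geq0$. Mass is conserved, by \eqref{weak} with $k=0$ and $\psi=1$, so the force is bounded uniformly in time. Then \eqref{en} and Gronwall's inequality bound $\|\bh\|$ on every finite time interval.
\end{remark}

\end{document}
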